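\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[A Wiener Test for the Supersolution Construction]
{A Wiener Test for the Supersolution Construction of Optimal Hardy Weights on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an integral test which ensures that the square root of a positive superharmonic function on a graph is the ground state of a critical Hardy weight. The function need not be a potential, its Laplacian need not be summable, and the graph may have infinite vertex degrees and an arbitrary killing term. We also determine exactly when such a critical weight is optimal. For fractional Laplacians on the lattice, and for graphs with controlled weights and the elliptic Harnack inequality, the test is necessary and sufficient for optimality. On general graphs it is the best condition of its kind, but examples show that it is not always necessary.
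\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Agmon asked for weights in Hardy's inequality which are as large as possible. Devyver, Fraas and Pinchover \cite{DFP14} answered this with the supersolution construction, which assigns to a positive superharmonic function $u$ of an operator $\cL$ the weight $\cL u^{1/2}/u^{1/2}$. For suitable $u$ this weight is optimal: it cannot be increased anywhere (criticality), and the inequality has no minimizer (null-criticality). The basic question is which $u$ are suitable.

On graphs, a first answer was given in \cite{KPP18} under assumptions which force local finiteness. Hake, Keller and Pogorzelski \cite[Theorem~1]{HKP26c} removed this restriction. They prove criticality if $u$ is a potential and $\cL u$ is summable, and null-criticality if in addition the killing term $c$ satisfies $G(c/m)<1$. Later they treated proper functions $u$ which need not be potentials \cite{HKP26d}, and Das, Keller and Pinchover \cite{DKP26} treated Green potentials of $p$-Schr\"odinger operators. All these criteria require a summable Laplacian. The spherically symmetric examples of Fischer and Rose \cite{FR25} show that this is not necessary.

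In this paper we replace the assumptions on $u$ by a single condition of Wiener type, namely the divergence of $\int_0 dt/M_u(t)$, where $M_u(t)$ is the mean of $u$ over a level set of the Green's function (Theorem~\ref{thm:main}). The functions covered by \cite[Theorem~1]{HKP26c} satisfy $M_u(t)=O(t)$. We also find the exact condition which replaces $G(c/m)<1$ (Theorem~\ref{thm:killing}).

We then ask whether the test is necessary. This is so whenever the Green's function satisfies a 3G inequality and a capacity bound (Theorem~\ref{thm:converse}). For fractional Laplacians on $\Z^d$, and under the elliptic Harnack inequality, we thereby determine all $u$ which give an optimal weight (Theorem~\ref{thm:classes}). Theorem~\ref{thm:sharp} shows that the growth of $M_u$ and of $\cL u$ which we permit is exactly the admissible one. On arbitrary graphs the test is not necessary, and we do not characterize criticality there. In fact, Example~\ref{ex:twoends} shows that $M_u$ does not determine it.

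Several ideas come from earlier work. Testing with functions that are constant on level sets goes back to Nash-Williams \cite{NW59}. Benjamini, Gurel-Gurevich and Lyons \cite{BGL07} cut edges along level sets of the Green's function to prove that random walk traces are recurrent. Logarithmic cut-offs are used in \cite{KPP18,HKP26c}. In the continuum, Pinchover and Versano \cite{PV20} compose one-dimensional ground states with a Green potential, and integrals similar to ours occur for $A_2$ weights in \cite{FJK82}. The Green kernel weighted by the charge of the ground state, which we use for necessity, appears in a sufficient condition for criticality of Takeda and Uemura \cite{TU23}.

\medskip
{\bf Organization of the article.} Section~\ref{sec:results} states the results. Section~\ref{sec:lemma} contains a coarea inequality, from which we derive the test and the criteria for null-criticality in Section~\ref{sec:null}. Necessity, sharpness and the counterexamples are treated in Section~\ref{sec:nec}, the applications in Section~\ref{sec:frac}, and Schr\"odinger operators in Section~\ref{sec:schr}.

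\section{Main results}\label{sec:results}

We use the setting of \cite{KLW21,HKP26c}. Let $X$ be countable and $m\colon X\to(0,\infty)$. A \emph{graph} $(b,c)$ over $(X,m)$ consists of a symmetric $b\colon X\times X\to[0,\infty)$ with zero diagonal and $\deg(x)=\sum_y b(x,y)<\infty$, and a \emph{killing term} $c\colon X\to[0,\infty)$. All graphs are connected. On the space $\F$ of all $f$ with $\sum_y b(x,y)|f(y)|<\infty$ for every $x$, the Laplacian is
\[
\cL f(x)=\frac1{m(x)}\sum_{y}b(x,y)(f(x)-f(y))+\frac{c(x)}{m(x)}f(x).
\]
A function $u\in\F$ is \emph{superharmonic} if its \emph{charge} $\mu_u=m\cL u$ is non-negative. The energy of $f\colon X\to\R$ is
\[
\Q(f)=\frac12\sum_{x,y}b(x,y)(f(x)-f(y))^2+\sum_X cf^2\in[0,\infty].
\]
Fix $o\in X$. We write $C_c(X)$ for the finitely supported functions and $\D_0$ for their closure in the norm $(\Q(f)+f(o)^2)^{1/2}$.

A function $w\ge0$ is a \emph{Hardy weight} if $\Q(\varphi)\ge\sum_X mw\varphi^2$ for all $\varphi\in C_c(X)$. It is \emph{critical} if no other Hardy weight dominates it. In this case $\cL v=wv$ has, up to scalars, one solution $v>0$, the \emph{ground state}. A critical weight is \emph{null-critical}, or \emph{optimal}, if $\sum_X mwv^2=\infty$, and \emph{positive critical} otherwise.

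We always assume that the graph is \emph{transient}, i.e., has a non-zero Hardy weight. Let $G$ be the Green's function, normalized by $\cL G(\cdot,y)=1_y$. It is convenient to put, for $\alpha\colon X\to[0,\infty)$,
\[
K(x,y)=\frac{G(x,y)}{m(y)},\qquad K\alpha=G(\alpha/m)=\sum_y K(\cdot,y)\alpha(y).
\]
A superharmonic $u$ is a \emph{potential} if $u=K\mu_u$. We set
\[
g=K(\cdot,o),\qquad \tau=g(o)=\max g,
\]
and say that $g$ has \emph{bounded oscillation} if there is $\kappa\ge1$ with $g(x)\le\kappa g(y)$ whenever $b(x,y)>0$.

For a superharmonic $u>0$, the supersolution construction gives the Hardy weight
\[
w_u=\frac{\cL u^{1/2}}{u^{1/2}} .
\]
For $0<t<\tau$ we define
\begin{equation}\label{eq:M}
M_u(t)=\sum_{g(x)>t\ge g(y)}b(x,y)\big[(t-g(y))u(x)+(g(x)-t)u(y)\big].
\end{equation}
If $g$ and $u$ are extended linearly along the edges, then $M_u(t)$ adds up the values of $u$ on $\{g=t\}$, weighted by the flux of $g$. For a potential $u$, Lemma~\ref{lem:means} gives
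\begin{equation}\label{eq:Mpot}
M_u(t)\le\sum_X m\,\cL u\,(g\wedge t),\qquad\text{with equality if }c=0.
\end{equation}
We use the convention $1/0=\infty$.

\begin{theorem}[Wiener test]\label{thm:main}
Let $(b,c)$ be a transient connected graph over $(X,m)$ and let $u>0$ be superharmonic. If
\begin{equation}\label{W}\tag{W}
\int_0^\tau\frac{dt}{M_u(t)}=\infty,
\end{equation}
then $w_u$ is a critical Hardy weight.

Whenever $w_u$ is critical, it is null-critical if and only if $\Q(u^{1/2})=\infty$. In particular, it is then null-critical if $\cL u\notin\ell^1(X,m)$, or if $G(c/m)(x)<1$ for some $x$, for instance if $c=0$.
\end{theorem}

\begin{corollary}[Explicit conditions]\label{cor:explicit}
A superharmonic $u>0$ satisfies \eqref{W} in each of the following cases.
\begin{enumerate}[(a)]
\item $u$ is the increasing limit of potentials $u_j$ with $\sup_j\sum_X m\cL u_j<\infty$.
\item $u$ is a potential and $\sum_X m\cL u/\log(e\tau/g)<\infty$.
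\item $u$ is a potential and $\sum_{\{u>s\}}m\cL u\le F(s)$ for all $s>0$, where $F\colon(0,\infty)\to(0,\infty)$ is non-increasing and
\[
\int_0^1\frac{ds}{sF(s)}=\infty .
\]
\end{enumerate}
\end{corollary}

\begin{remark}[Earlier criteria]
Case (a) with $u_j=u$ gives \cite[Theorem~1]{HKP26c}. Case (a) also contains the criticality criterion of \cite[Section~3]{HKP26d} when $\sum_Xcu<\infty$, see the end of Section~\ref{sec:null}. If $\inf g=0$, which always holds for $c=0$, then (b) is satisfied by some non-summable charges. If $\inf g>0$, then $M_u$ vanishes near $0$, so every $w_u$ is critical.
\end{remark}

The next theorem identifies the graphs on which null-criticality is automatic. Note that $\sum_Xcg=G(c/m)(o)\le1$.

\begin{theorem}[The killing term]\label{thm:killing}
The following are equivalent.
\begin{enumerate}[(i)]
\item For every superharmonic $u>0$, criticality of $w_u$ implies null-criticality.
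\item $\Q(g^{1/2})=\infty$.
\end{enumerate}
They hold if $\sum_Xcg<1$. They imply
\begin{enumerate}
\item[(iii)] $\sum_Xcg<1$ or $\sum_Xcg\log(\tau/g)=\infty$,
\end{enumerate}
and they are equivalent to \textup{(iii)} if $g$ has bounded oscillation.
\end{theorem}

Example~\ref{ex:killing} satisfies (i) although $G(c/m)=1$.

We turn to the necessity of \eqref{W}. For $A\subseteq X$, let $\capa(A)$ be the supremum of $\sum_X\gamma$ over all $\gamma\ge0$ supported in $A$ with $K\gamma\le1$. Consider the conditions
\begin{align}
K(x,y)&\ge\delta\min\{g(x),g(y)\}&&\text{for all }x,y\in X,\label{3G}\tag{3G}\\
\capa(\{g>t\})&\ge\delta/t&&\text{for all }0<t<t_0.\label{C}\tag{C}
\end{align}

\begin{theorem}[Characterization]\label{thm:converse}
Assume \eqref{3G} and \eqref{C} for some $\delta>0$ and $0<t_0\le\tau$. Then, for every superharmonic $u>0$,
\[
w_u\text{ is critical}\iff\eqref{W}\iff\int_0^{t_0}\frac{dt}{\inf_{\{g>t\}}u}=\infty .
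\]
\end{theorem}

Neither assumption can be omitted, see Examples~\ref{ex:twoends} and~\ref{ex:gaps}. Without \eqref{3G}, the test is still sharp in the following sense.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $c=0$ and let $g$ have bounded oscillation.
\begin{enumerate}[(a)]
\item Let $\psi\colon(0,\infty)\to(0,\infty)$ be concave with $\int_0^\tau dt/\psi(t)<\infty$. Then $u=\psi(g)$ is superharmonic, $M_u\le\psi$, and $w_u$ is not critical.
\item Let $F\colon(0,\infty)\to(0,\infty)$ be non-increasing with $\int_0^1ds/(sF(s))<\infty$. Then there is a potential $u>0$ with $\sum_{\{u>s\}}m\cL u\le F(s)$ for all $s>0$ such that $w_u$ is not critical.
\end{enumerate}
\end{theorem}

\begin{remark}[What the test characterizes]
For $c=0$, the function $M_u$ extends to a positive concave function on $(0,\infty)$ by Lemma~\ref{lem:means}. So on the graphs of Theorem~\ref{thm:sharp}, condition \eqref{W} holds if and only if $w_{u'}$ is optimal for every superharmonic $u'>0$ with $M_{u'}\le M_u$.
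\end{remark}

We finally give two classes to which Theorem~\ref{thm:converse} applies. A graph with $c=0$ has \emph{controlled weights} if there is $p>0$ with $b(x,y)\ge p\deg(x)$ whenever $b(x,y)>0$. It satisfies the \emph{elliptic Harnack inequality} if there is $C$ such that $\max_{B_r(z)}h\le C\min_{B_r(z)}h$ for all $z\in X$, $r\in\N$ and $h\ge0$ with $\cL h=0$ on $B_{2r}(z)$. Here the balls are those of the combinatorial distance.

\begin{theorem}[Fractional Laplacians and Harnack graphs]\label{thm:classes}\leavevmode
\begin{enumerate}[(a)]
\item Let $\cL=\Delta^\sigma$ be the fractional Laplacian on $\Z^d$, where $0<\sigma\le1$ and $2\sigma<d$, and let $u>0$ be superharmonic. Then $w_u$ is optimal if and only if \eqref{W} holds, if and only if
\[
\sum_{n\ge1}\frac{n^{2\sigma-d-1}}{\min_{|x|\le n}u(x)}=\infty .
\]
\item Consider a transient graph with $c=0$ and controlled weights which satisfies the elliptic Harnack inequality, and let $u>0$ be superharmonic. Then $w_u$ is optimal if and only if \eqref{W} holds.
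\end{enumerate}
\end{theorem}

For instance, let $u$ be the potential on $\Z^d$ with charge $(1+|x|)^{-d}\log^a(2+|x|)$. The charge is summable only for $a<-1$. For $a>-1$, \eqref{eq:Mpot} gives $M_u(t)\asymp t\log^{1+a}(1/t)$ near $0$. So $w_u$ is optimal precisely for $a\le0$.

\section{The main technical lemma}\label{sec:lemma}

We first recall some standard facts. For (P1) see \cite[Chapter~6]{KLW21}, for (P2) see \cite{FK21}, and for (P4) see \cite[Proposition~4.8 and Theorem~5.3]{KPP20}. Fact (P3) follows from the approximation in (P1) and the minimum principle on finite sets.

\begin{enumerate}
\item[(P1)] $K$ is symmetric and strictly positive, $K(\cdot,y)\in\D_0$, and $\Q(K(\cdot,y),f)=f(y)$ for $f\in\D_0$. The space $\D_0$ is stable under composition with Lipschitz functions vanishing at $0$. If finite sets $X_n\ni o$ increase to $X$, then the functions $g_n\ge0$ with $m\cL g_n=1_o$ on $X_n$ and $g_n=0$ off $X_n$ increase to $g$.
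\item[(P2)] If $\alpha\ge0$ and $K\alpha<\infty$, then $m\cL K\alpha=\alpha$. Every superharmonic $u\ge0$ is the sum of $K\mu_u$ and its greatest harmonic minorant. In particular, $u$ is a potential if it is bounded above by a potential.
\item[(P3)] If $\alpha\ge0$, $u\ge0$ is superharmonic and $K\alpha\le u$ on the support of $\alpha$, then $K\alpha\le u$ on $X$.
\item[(P4)] For $v>0$ in $\F$, put
\[
\Q_v(f)=\frac12\sum_{x,y}b(x,y)v(x)v(y)(f(x)-f(y))^2 .
\]
Then $\Q_v(\varphi)=\Q(v\varphi)-\sum_Xmv(\cL v)\varphi^2$ for $\varphi\in C_c(X)$. We call $\Q_v$ \emph{recurrent} if there are $\chi_n\in C_c(X)$ with $0\le\chi_n\le1=\chi_n(o)$ and $\Q_v(\chi_n)\to0$. Such $\chi_n$ tend to $1$ pointwise. For superharmonic $v$, the weight $w=\cL v/v$ is critical if and only if $\Q_v$ is recurrent. In that case every $f>0$ with $\cL f\ge wf$ is a multiple of $v$.
\end{enumerate}

For a superharmonic $h>0$, the \emph{$h$-transform} is the graph
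\[
b^h(x,y)=b(x,y)h(x)h(y),\qquad c^h=h\mu_h
\]
over $(X,h^2m)$. Its Laplacian is $f\mapsto\cL(hf)/h$ and its form on $C_c(X)$ is $\varphi\mapsto\Q(h\varphi)$. So it is transient, and finite approximation gives
\begin{equation}\label{eq:Kh}
K^h(x,y)=\frac{K(x,y)}{h(x)h(y)} .
\end{equation}

Next we consider truncations. For $0\le f\in\F$ and $t>0$, the definition of $\cL$ gives
\begin{equation}\label{eq:trunc}
m\cL(f\wedge t)(x)=\begin{cases}
\sum_yb(x,y)(t-f(y))_++tc(x),&f(x)>t,\\[2pt]
m\cL f(x)+\sum_yb(x,y)(f(y)-t)_+,&f(x)\le t.
\end{cases}
\end{equation}
Minima of superharmonic functions are superharmonic, so $g\wedge t$ is a potential by (P2). We write
\[
\pi_t=\mu_{g\wedge t},\qquad \bar u(t)=\sum_X\pi_tu\qquad(t>0).
\]

\begin{lemma}\label{lem:means}
Let $u>0$ be superharmonic.
\begin{enumerate}[(a)]
\item If $\alpha,\beta\ge0$ and $K\alpha\le K\beta$, then $\sum_X\alpha u\le\sum_X\beta u$. In particular, $\bar u\le u(o)$ and $\sum_X\pi_t\le1$.
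\item If $u$ is a potential, then $\bar u(t)=\sum_X\mu_u(g\wedge t)$. In general, $\bar u$ is positive and concave.
\item $\bar u(t)=M_u(t)+t\sum_{\{g>t\}}cu$ for $0<t<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $u_j=u\wedge jg$ are potentials which increase to $u$. By symmetry of $K$ we have $\sum_X\alpha u_j=\sum_X\mu_{u_j}K\alpha$, and likewise for any potential in place of $u_j$. Monotone convergence and $K\pi_t=g\wedge t\le K1_o$ now give (a) and (b). For (c), multiply \eqref{eq:trunc} for $f=g$ by $u$ and sum over $X$, noting that $\cL g=0$ on $\{g\le t\}$.
\end{proof}

For $f\ge0$ and $t>0$, let $M^f_u(t)$ be given by \eqref{eq:M} with $f$ in place of $g$.

\begin{lemma}[Main technical lemma]\label{lem:coarea}
Let $0<u\in\F$, $v=u^{1/2}$, $f\ge0$, and let $\lambda\colon[0,\infty)\to\R$ be Lipschitz. Then
\[
\Q_v(\lambda(f))\le\int_0^\infty\lambda'(t)^2M^f_u(t)\,dt .
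\]
\end{lemma}

\begin{proof}
Let $D=f(x)-f(y)>0$. On $I=[f(y),f(x))$ put
\[
\ell(t)=\frac{(t-f(y))v(x)+(f(x)-t)v(y)}{D}.
\]
Then $\int_I\ell^{-2}\,dt=D/(v(x)v(y))$. By the Cauchy--Schwarz inequality,
\[
v(x)v(y)\big(\lambda(f(x))-\lambda(f(y))\big)^2\le\int_I\lambda'(t)^2D\,\ell(t)^2\,dt .
\]
By convexity of the square, $D\ell(t)^2\le(t-f(y))u(x)+(f(x)-t)u(y)$. Multiply by $b(x,y)$ and sum over all pairs with $f(x)>f(y)$.
\end{proof}

\section{Null-critical Hardy weights}\label{sec:null}

The sets $\{g>t\}$ may be infinite, so functions of $g$ are not admissible test functions. The following lemma provides a second cut-off. Its case $u=1$ is the first assertion of \cite[Theorem~2]{HKP26c}, and for $c=0$ it is closely related to \cite{BGL07}. We include a short proof.

\begin{lemma}\label{lem:ug}
For every superharmonic $u>0$, the form $\Q_{(ug)^{1/2}}$ is recurrent.
\end{lemma}

\begin{proof}
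First let $u=1$. Take $g_n$ from (P1) and $0<t<g_n(o)$. The function $(g_n-t)_+=g_n-g_n\wedge t$ is finitely supported. Green's formula and \eqref{eq:trunc} give
\[
g_n(o)-t=\sum_Xg\,m\cL(g_n-t)_+=g(o)-M_g^{g_n}(t)-t\sum_{\{g_n>t\}}cg .
\]
Hence $M_g^{g_n}(t)\le t+\eps_n$, where $\eps_n=g(o)-g_n(o)\to0$.

Fix $0<a<\tau$ and $T>1$. Let $\lambda(0)=0$ and $\lambda'(t)=1_{[a/T,a]}(t)/(t\log T)$. For large $n$, the function $\lambda(g_n)\in C_c(X)$ takes values in $[0,1]$ and equals $1$ at $o$. By Lemma~\ref{lem:coarea},
\[
\Q_{g^{1/2}}(\lambda(g_n))\le\int_{a/T}^a\frac{t+\eps_n}{t^2(\log T)^2}\,dt\longrightarrow\frac1{\log T}\qquad(n\to\infty).
\]
Since $T$ is arbitrary, $\Q_{g^{1/2}}$ is recurrent.

For general $u$, apply this to the $u$-transform. By \eqref{eq:Kh} we have $g^u=g/(u(o)u)$. So the recurrent form obtained there is $u(o)^{-1}\Q_{(ug)^{1/2}}$.
\end{proof}

\begin{proposition}\label{prop:crit}
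If a superharmonic $u>0$ satisfies \eqref{W}, then $\Q_{u^{1/2}}$ is recurrent.
\end{proposition}

\begin{proof}
Let $v=u^{1/2}$. For $0<\eps<\tau$ put
\[
R_\eps=\int_\eps^\tau\frac{dt}{M_u(t)+\eps},\qquad
\eta(x)=\frac1{R_\eps}\int_\eps^{g(x)\vee\eps}\frac{dt}{M_u(t)+\eps}.
\]
Then $0\le\eta\le1=\eta(o)$, and $\Q_v(\eta)\le1/R_\eps$ by Lemma~\ref{lem:coarea}. By \eqref{W} and monotone convergence, $R_\eps\to\infty$ as $\eps\to0$.

Let $\chi\in C_c(X)$ with $0\le\chi\le1=\chi(o)$. If $\eta(x)\ge\eta(y)$, then
\[
|(\eta\chi)(x)-(\eta\chi)(y)|\le|\eta(x)-\eta(y)|+\eta(y)|\chi(x)-\chi(y)| .
\]
The last term vanishes unless both $g(x)$ and $g(y)$ exceed $\eps$. Therefore
\[
\Q_v(\eta\chi)\le\frac2{R_\eps}+\frac2\eps\,\Q_{(ug)^{1/2}}(\chi).
\]
Choosing first $\eps$, and then $\chi$ by Lemma~\ref{lem:ug}, makes the right hand side arbitrarily small.
\end{proof}

We turn to null-criticality. For $v=u^{1/2}$ we have
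\begin{equation}\label{eq:w}
2(mw_uu)(x)=\mu_u(x)+\sum_yb(x,y)(v(x)-v(y))^2+c(x)u(x),
\end{equation}
because $2v(x)(v(x)-v(y))=u(x)-u(y)+(v(x)-v(y))^2$. In particular, $v$ is superharmonic if $u$ is. The next lemma is a variant of the results on positive criticality in \cite[Theorem~1, Propositions~21 and~22]{HKP26b}.

\begin{lemma}\label{lem:pos}
Let $u>0$ be superharmonic, $v=u^{1/2}$, and let $w_u$ be critical. Then $v$ is a potential. Moreover, $w_u$ is positive critical if and only if $\Q(v)<\infty$, and in this case $\sum_X\mu_u=\sum_Xcu<\infty$.
\end{lemma}

\begin{proof}
By transience $w_u\ne0$. So $f=K\mu_v$ satisfies $0<f\le v$ and $\cL f=w_uv\ge w_uf$. By (P4), $v$ is a multiple of the potential $f$.

If $w_u$ is positive critical, then summing \eqref{eq:w} gives $\Q(v)<\infty$. Conversely, let $\Q(v)<\infty$, so that $\sum_Xcu<\infty$, and take $\chi_n$ from (P4). Green's formula gives
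\[
\sum_X(\mu_u-cu)\chi_n=\frac12\sum_{x,y}b(x,y)(u(x)-u(y))(\chi_n(x)-\chi_n(y)).
\]
We use the Cauchy--Schwarz inequality and the identity $(v(x)+v(y))^2=4v(x)v(y)+(v(x)-v(y))^2$. They bound the square of the right hand side by
\[
\Q(v)\Big(4\Q_v(\chi_n)+\frac12\sum_{x,y}b(x,y)(v(x)-v(y))^2(\chi_n(x)-\chi_n(y))^2\Big),
\]
which tends to $0$ by dominated convergence. Hence $\sum_X\mu_u\chi_n\to\sum_Xcu$. Since $1\ge\chi_n\to1$, Fatou's lemma yields $\sum_X\mu_u=\sum_Xcu$. Now \eqref{eq:w} shows $\sum_Xmw_uu<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:killing}]
By Lemma~\ref{lem:ug} the weight $w_g$ is critical, and $\sum_X\mu_g=1$. So by Lemma~\ref{lem:pos}, each of (i) and $\sum_Xcg<1$ implies (ii).

Suppose (i) fails, and let $w_u$ be positive critical with $v=u^{1/2}$. By (P3), $z=g^{1/2}$ satisfies $z\le Cv$ for some $C$. As $v$ is a potential, so is $z$. Thus
\[
\sum_X\mu_zz\le C\sum_X\mu_zv=C\sum_X\mu_vz\le C^2\sum_X\mu_vv<\infty .
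\]
So $w_g$ is positive critical and (ii) fails.

For (iii), note that $M_1(t)=\sum_{g(x)>t\ge g(y)}b(x,y)(g(x)-g(y))$. For every non-decreasing Lipschitz $\lambda$ with $\lambda(0)=0$, (P1) and Tonelli's theorem give
\[
\lambda(\tau)=\Q(g,\lambda(g))=\int_0^\tau\lambda'(t)\Big(M_1(t)+\sum_{\{g>t\}}cg\Big)dt .
\]
Hence $M_1(t)=(1-\sum_Xcg)+\sum_{\{g\le t\}}cg$ for almost every $t\in(0,\tau)$. So (iii) is equivalent to the divergence of
\[
\int_0^\tau\frac{M_1(t)}t\,dt=\sum_{g(x)>g(y)}b(x,y)(g(x)-g(y))\log\frac{g(x)}{g(y)} .
\]
The remaining claims follow from $\sum_Xcg\le1$ and the inequalities
\[
4(\sqrt s-\sqrt r)^2\le(s-r)\log\frac sr\le4\,\frac sr\,(\sqrt s-\sqrt r)^2,\qquad 0<r<s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Criticality follows from Proposition~\ref{prop:crit} and (P4). Lemma~\ref{lem:pos} gives the characterization of null-criticality and the case $\cL u\notin\ell^1(X,m)$. If $G(c/m)(x)<1$, apply Theorem~\ref{thm:killing} with $o=x$.
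\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
We use $M_u\le\bar u$ and Lemma~\ref{lem:means}(b).

(a) Here $\bar u(t)=\lim_j\bar u_j(t)\le t\sup_j\sum_X\mu_{u_j}$.

(b) On $(0,\tau]$, both $\theta(s)=1/\log(e\tau/s)$ and $s/\theta(s)$ are increasing. Hence $g\wedge t\le\theta(g)\,t/\theta(t)$, and so $\bar u(t)\le Ct\log(e\tau/t)$.

(c) By (P3) we have $K(\mu_u1_{\{u\le s\}})\le s$. Evaluating at $o$ gives
\[
\bar u(t)\le tF(s)+s\qquad(s,t>0).
\]
Put $s_j=2^{-j}$ and $t_j=s_j/F(s_j)$. Then $t_{j+1}\le t_j/2$ and $\bar u\le2s_j$ on $(0,t_j]$. Therefore
\[
\int_{t_{j+1}}^{t_j}\frac{dt}{\bar u(t)}\ge\frac1{4F(s_j)}\ge\frac1{4\log2}\int_{s_{j+1}}^{s_j}\frac{ds}{sF(s)} ,
\]
and it remains to sum over all large $j$.
\end{proof}

\begin{remark}[Proper functions]
In \cite[Section~3]{HKP26d}, the charge $\mu_u$ is summable, the sets $\{s\le u\le s'\}$ with $0<s<s'$ are finite, and the flux
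\[
J(s)=\sum_{u(x)>s\ge u(y)}b(x,y)(u(x)-u(y))
\]
is finite for some $s$. Assume also $\sum_Xcu<\infty$. Then $J$ is bounded, since $J(s)-J(s')$ is the sum of $\mu_u-cu$ over $\{s<u\le s'\}$. By \eqref{eq:trunc}, the charges of $u\wedge s$ have bounded total mass. If $0\le h\le u\wedge s$ is harmonic, then $h-\eps-\eps u$ is subharmonic and non-positive outside a finite set, hence everywhere. So $h=0$ and $u\wedge s$ is a potential. Thus Corollary~\ref{cor:explicit}(a) applies.

Some condition on $cu$ is needed here. On $\N_0$ with $b(n,n+1)=1$, $c(0)=1$ and $c=1/2$ elsewhere, $u(n)=2^n$ is harmonic and satisfies the other assumptions, but $\Q_{u^{1/2}}$ is not recurrent.
\end{remark}

\begin{example}\label{ex:killing}
On the path $\N_0$ with $o=0$, let
\[
b(n,n+1)=\frac{2^{n+1}}{n+2},\qquad c(n)=\frac{2^n}{(n+1)(n+2)} .
\]
The function $2^{-n}$ has charge $1_o$ and vanishes at infinity, so it equals $g$. We find $\sum_Xcg=1$. The non-negative harmonic function $1-G(c/m)$ therefore vanishes at $o$, hence everywhere. On the other hand, $\sum_Xcg\log(1/g)=\infty$. By Theorem~\ref{thm:killing}, every critical $w_u$ is optimal.
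\end{example}

\section{Necessity and sharpness}\label{sec:nec}

Under \eqref{3G}, the form $\Q_v$ is bounded below by a one-dimensional form which can be analysed explicitly.

\begin{proposition}\label{prop:nec}
Assume \eqref{3G}. Let $u>0$ be superharmonic, $v=u^{1/2}$, and let $w_u$ be critical. Then $\int_0^t\bar v(s)^{-2}ds=\infty$ for every $t>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pos}, $v=K\nu$ with $\nu=\mu_v\ne0$. Let $\varphi\in C_c(X)$. Expanding $\Q(v\varphi-K(\nu\varphi))\ge0$ by means of (P1) gives
\[
\Q(v\varphi)\ge2\sum_X\nu v\varphi^2-\sum_X\nu\varphi\,K(\nu\varphi).
\]
With (P4), $v=K\nu$ and \eqref{3G}, we obtain
\begin{equation}\label{eq:dual}
\begin{split}
\Q_v(\varphi)&\ge\frac12\sum_{x,y}K(x,y)\nu(x)\nu(y)(\varphi(x)-\varphi(y))^2\\
&\ge\frac\delta2\sum_{x,y}a(x,y)(\varphi(x)-\varphi(y))^2,
\end{split}
\end{equation}
where $a(x,y)=\nu(x)\nu(y)(g(x)\wedge g(y))$. Note that $\sum_ya(x,y)\le\nu(x)v(o)$.

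Suppose the claim fails. Since $\bar v$ is positive and non-decreasing, $r(t)=\int_0^t\bar v^{-2}ds$ is then finite for all $t$, and $t/\bar v(t)\le r(t)\bar v(t)\to0$ as $t\to0$. From $\bar v(s)=\sum_X\nu(g\wedge s)$ we get $\bar v(\tau)=v(o)$ and, for almost every $s$,
\[
\sum_{\{g>s\}}\nu=\bar v'(s),\qquad\sum_{\{g\le s\}}\nu g=\bar v(s)-s\bar v'(s).
\]
We split the next sum at $g=t$ and apply Tonelli's theorem to each part. For $0<t\le\tau$ this gives
\begin{align*}
\sum_X\nu\,(g\wedge t)\,(r(t)-r(g))
&=\int_0^t\frac{\bar v-s\bar v'}{\bar v^2}\,ds-t\int_t^\tau\frac{\bar v'}{\bar v^2}\,ds\\
&=\frac t{\bar v(t)}-t\Big(\frac1{\bar v(t)}-\frac1{v(o)}\Big)=\frac t{v(o)} .
\end{align*}
Thus the bounded function $\rho=r(g)>0$ satisfies
\[
\sum_ya(x,y)(\rho(x)-\rho(y))=\frac{\nu(x)g(x)}{v(o)} .
\]
We insert the elementary inequality
\[
(\varphi(x)-\varphi(y))^2\ge(\rho(x)-\rho(y))\Big(\frac{\varphi(x)^2}{\rho(x)}-\frac{\varphi(y)^2}{\rho(y)}\Big)
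\]
into \eqref{eq:dual}. All sums converge absolutely, and we obtain
\[
\Q_v(\varphi)\ge\frac\delta{v(o)}\sum_X\frac{\nu g}\rho\,\varphi^2 .
\]
As $\nu\ne0$, this contradicts the recurrence of $\Q_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For a superharmonic $f>0$ put $\underline f(t)=\inf_{\{g>t\}}f$. We claim that
\begin{equation}\label{eq:harnack}
\delta\bar f(t)\le\underline f(t)\le\delta^{-1}\bar f(t),\qquad0<t<t_0 .
\end{equation}
If $g(x)>t$, then $K1_x\ge\delta(g\wedge t)=\delta K\pi_t$ by \eqref{3G}. So Lemma~\ref{lem:means}(a) gives the first inequality. Next let $\gamma\ge0$ be supported in $\{g>t\}$ with $K\gamma\le1$. By (P3), $tK\gamma\le g\wedge t$. Lemma~\ref{lem:means}(a) gives $\bar f(t)\ge t\underline f(t)\sum_X\gamma$, and \eqref{C} yields the second inequality.

If $\int_0^{t_0}dt/\underline u=\infty$, then \eqref{W} holds because $M_u\le\bar u\le\underline u/\delta$. By Theorem~\ref{thm:main}, \eqref{W} implies criticality. Finally, \eqref{eq:harnack} for $v=u^{1/2}$ gives $\underline u=\underline v^2\le\delta^{-2}\bar v^2$. So criticality implies $\int_0^{t_0}dt/\underline u=\infty$ by Proposition~\ref{prop:nec}.
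\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Being positive and concave, $\psi$ is non-decreasing and satisfies $\psi(t/\kappa)\ge\psi(t)/\kappa$. Let $\psi'$ be its right derivative. Concavity gives $\cL u\ge\psi'(g)\cL g\ge0$ and $M_u\le\psi M_1\le\psi$, where $M_1\le1$ by Lemma~\ref{lem:means}.

Let $v=u^{1/2}$. If $b(x,y)>0$ and $g(y)\le t<g(x)$, then $v(x)v(y)\ge\psi(t)/\kappa$. Hence
\[
E:=\sum_{g(x)>g(y)}b(x,y)\frac{(g(x)-g(y))^2}{v(x)v(y)}\le\kappa\int_0^\tau\frac{M_1(t)}{\psi(t)}\,dt<\infty .
\]
By the Cauchy--Schwarz inequality, $\varphi(o)^2=\Q(g,\varphi)^2\le E\,\Q_v(\varphi)$ for all $\varphi\in C_c(X)$. So $\Q_v$ is not recurrent.

(b) Let $\psi$ be the inverse of the convex function $s\mapsto\int_0^sdr/F(r)$. Then $\psi$ is concave, $\psi(0)=0$ and $\psi'(t)\le F(\psi(t))$. The substitution $s=\psi(t)$ shows $\int_0^\tau dt/\psi(t)<\infty$. By (a), the weight of $u=\psi(g)/\kappa$ is not critical.

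Let $\omega$ be the measure on $(0,\tau]$ with $\omega((t,\tau])=\psi'(t)$ for $0<t<\tau$. Then $\psi(g)=\int(g\wedge r)\,d\omega(r)$, so $u$ is the potential of $\kappa^{-1}\int\pi_r\,d\omega(r)$. Each $\pi_r$ has mass at most $1$ and, by \eqref{eq:trunc}, is supported in $\{g\le\kappa r\}$. Given $s>0$, define $t$ by $\psi(t)=\kappa s$. Then $\{u>s\}=\{g>t\}$. This set is empty if $t\ge\tau$, and otherwise
\[
\sum_{\{u>s\}}\mu_u\le\omega((t/\kappa,\tau])=\psi'(t/\kappa)\le F(\psi(t/\kappa))\le F(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cap}
If $c=0$ and $g$ has bounded oscillation, then \eqref{C} holds.
\end{lemma}

\begin{proof}
Let $t<\tau$. By \eqref{eq:trunc}, $\pi_t$ is supported in $\{t/\kappa<g\le\kappa t\}$. So $t=\sum_Xg\pi_t\le\kappa t\sum_X\pi_t$. Since $K(\pi_t/t)\le1$, we get $\capa(\{g>t/\kappa\})\ge1/(\kappa t)$.
\end{proof}

The following examples are paths with $c=0$ and $o=0$. On a path, $\Q_v$ is recurrent if and only if the resistances $1/(b(x,y)v(x)v(y))$ have infinite sum along each infinite half-line.

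\begin{example}[$M_u$ does not determine criticality]\label{ex:twoends}
On $\Z$ let $b(n,n+1)=b(-n,-n-1)=2^n$ for $n\ge0$. Then $g(n)=2^{-|n|}$, and \eqref{C} holds by Lemma~\ref{lem:cap}. Put $n_k=2^{2^k}$ and
\[
\psi_\pm(t)=C_\pm\sum_{k\ge1,\ (-1)^k=\pm1}n_{k+2}\,(t\wedge2^{-n_k}),
\]
with $C_\pm$ such that $\psi_\pm(1)=1$. The function $u(\pm n)=\psi_\pm(2^{-n})$, $n\ge0$, is superharmonic, since $\psi_\pm$ are concave and $u$ is maximal at $0$.

Let $(-1)^k=\pm1$ and $n\le n_{k+2}/2$. Then
\[
2^n\psi_\pm(2^{-n})\le C_\pm\Big(2n_{k+2}+\sum_jn_j^4\,2^{-n_j/2}\Big)\le Cn_{k+2}.
\]
So the edges with $n_{k+2}/4\le n<n_{k+2}/2$ on the corresponding half-line have total resistance at least $1/(4C)$. Both half-lines thus have infinite resistance, and $w_u$ is optimal.

The functions $\psi_\pm$ are affine between consecutive values of $g$. Hence $M_u=\psi:=(\psi_++\psi_-)/2$ on $(0,1)$. On $(2^{-n_{k+1}},2^{-n_k}]$ we have $\psi(t)\ge n_{k+2}t/C$. The integral of $1/\psi$ over this interval is therefore at most $Cn_{k+1}/n_{k+2}=C/n_{k+1}$, and \eqref{W} fails. Moreover, $u'=\psi(g)$ satisfies $M_{u'}=M_u$, while $w_{u'}$ is not critical by Theorem~\ref{thm:sharp}.
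\end{example}

\begin{example}[The capacity bound is needed]\label{ex:gaps}
On $\N_0$ let $t_n=2^{-3^n}$ and $b(n,n+1)=1/(t_n-t_{n+1})$. Then $K(k,n)=t_k\wedge t_n$, so \eqref{3G} holds. For $u=g^{1/2}$ the resistances are $(t_n-t_{n+1})/(t_nt_{n+1})^{1/4}=1-t_n^2$, so $w_u$ is optimal. However, $M_u$ interpolates linearly between the values $\sqrt{t_n}$ at the points $t_n$. Hence
\[
\int_0^\tau\frac{dt}{M_u(t)}=\sum_n\big(\sqrt{t_n}+\sqrt{t_{n+1}}\big)\log\frac1{t_n}<\infty .
\]
\end{example}

\section{Fractional Laplacian and Harnack graphs}\label{sec:frac}

We write $\asymp$ for two-sided bounds with uniform constants. The next result applies to every graph with polynomial Green's function bounds, locally finite or not.

\begin{proposition}\label{prop:poly}
Let $\varrho$ be a metric on $X$ with closed balls $B_r(x)$, and let $0<\beta<\alpha$. Assume that
\[
\#B_r(x)\asymp(1+r)^\alpha,\qquad K(x,y)\asymp(1+\varrho(x,y))^{-\beta}.
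\]
Then \eqref{3G} and \eqref{C} hold. For superharmonic $u>0$, the weight $w_u$ is critical if and only if $\sum_{n\ge1}n^{-\beta-1}/\min_{B_n(o)}u=\infty$.
\end{proposition}

\begin{proof}
The triangle inequality gives \eqref{3G}. There are $c_1,c_2>0$ such that, for small $t$,
\[
B_{c_1t^{-1/\beta}}(o)\subseteq\{g>t\}\subseteq B_{c_2t^{-1/\beta}}(o).
\]
Let $r\ge1$. Summing over dyadic annuli around $x\in B_r(o)$ gives $K1_{B_r(o)}(x)\le Cr^{\alpha-\beta}$. By (P3) this holds for all $x\in X$. So $\capa(B_r(o))\ge r^\beta/C'$, which yields \eqref{C}. By the two inclusions and the substitutions $r=c_it^{-1/\beta}$, the last integral in Theorem~\ref{thm:converse} diverges exactly when the stated series does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
(a) The operator $\Delta^\sigma$ is the Laplacian of a graph over $\Z^d$ with $m=1$ and $c=0$, whose Green's function is the Riesz kernel \cite[Theorems~24 and~25]{HKP26b}. This kernel satisfies $K(x,y)\asymp(1+|x-y|)^{2\sigma-d}$ by \cite[Theorem~A.1]{HKP26a}. For $\sigma=1$ these facts are classical. Now apply Proposition~\ref{prop:poly} and Theorem~\ref{thm:converse}. As $c=0$, every critical $w_u$ is optimal.

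(b) Controlled weights imply local finiteness, and $f(x)\ge pf(y)$ for neighbors $x,y$ and superharmonic $f\ge0$. So \eqref{C} holds by Lemma~\ref{lem:cap}, and it suffices to prove \eqref{3G}. We follow the chaining argument of Barlow \cite[Theorem~2]{Bar05}. Let $\varrho$ be the combinatorial distance and $R\ge1$.

\emph{Step 1. If $x$ and $z$ are joined by a path of length at most $2R$ at distance at least $R/4$ from $y$, then $K(x,y)\asymp K(z,y)$.} For $R\le40$ use the inequality for neighbors. Otherwise apply the Harnack inequality to $K(\cdot,y)$ on at most $41$ balls of radius $\lfloor R/10\rfloor$ along the path.

\emph{Step 2. If $\varrho(z,x)\le\varrho(z,y)=R$ and $\varrho(x,y)\ge R/2$, then $K(x,y)\asymp K(z,y)$.} A vertex $x'$ on a geodesic from $z$ to $x$ satisfies both $\varrho(x',y)\ge\varrho(x',x)$ and $\varrho(x',y)\ge R/2-\varrho(x',x)$. So Step~1 applies.

\emph{Step 3. If $\varrho(x,y)=\varrho(z,y)=R$, then $K(x,y)\asymp K(z,y)$.} For $\varrho(x,z)<R/2$ this is Step~1. Otherwise Step~2 shows that both sides are comparable to $K(x,z)$.

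To prove \eqref{3G}, we may assume $\varrho(o,x)\le\varrho(o,y)=R$ with $R\ge1$. If $\varrho(x,y)\ge R/2$, then $K(x,y)\asymp g(y)$ by Step~2. Otherwise the minimum principle and Step~3 give
\[
K(x,y)\ge\min_{\varrho(z,y)=R}K(z,y)\asymp g(y).\qedhere
\]
\end{proof}

\section{Extension to Schr\"odinger operators}\label{sec:schr}

Let $b$ be a connected graph over $(X,m)$, not necessarily transient, and let $q\colon X\to\R$. Assume that $\cH=\cL+q$ is \emph{subcritical}, i.e., that the form $\Q(\varphi)+\sum_Xmq\varphi^2$ admits a non-zero Hardy weight. Then $\cH$ has a positive Green's function \cite{KPP20}. In this section $K$, $g$ and potentials refer to $\cH$. The \emph{mutual energy} of two positive supersolutions $u,h$ is
\[
\mathcal E(u,h)=\sup\Big\{\sum_X\alpha u\ \Big|\ \alpha\ge0,\ K\alpha\le h\Big\}.
\]

\begin{theorem}\label{thm:schr}
Let $u,h\in\F$ be strictly positive with $\cH u\ge0$ and $\cH h\ge0$. Put $N(t)=\sum_Xmu\,\cH(g\wedge th)$. If $\int_0^1dt/N(t)=\infty$, in particular if $\mathcal E(u,h)<\infty$, then
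\[
w=\frac{\cH(uh)^{1/2}}{(uh)^{1/2}}
\]
is a critical Hardy weight for $\cH$. It is then null-critical if and only if
\[
\frac12\sum_{x,y}b(x,y)\Big(\sqrt{u(x)h(y)}-\sqrt{u(y)h(x)}\Big)^2+\sum_Xmu\,\cH h=\infty ,
\]
and this is the case if $u$ or $h$ is not a potential.
\end{theorem}

\begin{proof}
Consider the graph $(b^h,mh\cH h)$ over $(X,h^2m)$. Its Laplacian is $f\mapsto\cH(hf)/h$. Multiplication by $h$ identifies its form on $C_c(X)$ with that of $\cH$. So it is transient, has the same critical and null-critical weights as $\cH$, and satisfies \eqref{eq:Kh}.

On this graph $f=u/h$ is superharmonic, $w_f=w$, and
\[
M_f(t)\le\bar f(t)=N(h(o)t)/h(o).
\]
In particular $N$ is positive and concave, so the integral of $1/N$ can only diverge at $0$. The energy of $f^{1/2}$ is the sum displayed in the theorem. Thus Theorem~\ref{thm:main} gives criticality and the characterization of null-criticality.

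Since $(g\wedge th)/t$ is a potential below $h$, we have $N(t)\le t\,\mathcal E(u,h)$. So finite mutual energy suffices. If $h$ is not a potential, then the potential of the killing term $mh\cH h$ equals $K(m\cH h)/h<1$, and $w$ is null-critical. As $w$ is symmetric in $u$ and $h$, the same argument applies if $u$ is not a potential.
\end{proof}

\begin{remark}
If $u$ is a potential, then $\mathcal E(u,h)\le\sum_Xmh\,\cH u$. So Theorem~\ref{thm:schr} contains the theorem of \cite[Section~6]{HKP26c}, where this sum is finite and $h$ is harmonic. If the transformed graph satisfies \eqref{3G} and \eqref{C}, then the integral condition is also necessary for criticality, by Theorem~\ref{thm:converse} and \eqref{eq:harnack}.
\end{remark}

\end{document}
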